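# A least-squares proof of the Balas–Qualizza disjunctive hull theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balas and Qualizza proved that the disjunctive hull of $q$ rows of a simplex tableau is described by the solutions of a cut-generating linear system, or equivalently by intersection cuts from parametric cross-polytopes. We give a short proof from first principles. We minimize one sum of squares over a compact set, and the residuals are the multipliers of a violated cut. The proof uses no result of polyhedral theory, no form of Farkas' lemma and no separation theorem. The same argument describes the 0–1 hull. We also correct and prove their criterion for facets of the integer hull.

## 1. The theorem and its known proofs

Let $f\in(0,1)^q$, let $R$ be a real $q\times n$ matrix with columns $r^1,\dots,r^n$, and put $x(s)=f+Rs$. The *disjunctive hull* is the convex hull of

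$$D=\{s\in\mathbb R^n_+ : x_k(s)\le 0\ \text{ or }\ x_k(s)\ge1\ \text{ for each }k\}.$$

Throughout, $p$ ranges over $\{0,1\}^q$ and $\mathbf 1$ is the all-ones column vector. Let $A_p$ be the matrix obtained from $R$ by dividing row $k$ by $p_k-f_k$, for each $k$. The inequality $(A_ps)_k\ge1$ means $x_k(s)\le0$ if $p_k=0$, and $x_k(s)\ge1$ if $p_k=1$. Hence

$$D=\bigcup_p\{s\ge0 : A_ps\ge\mathbf 1\}.$$

The *cut-generating system*, in row vectors $\alpha\in\mathbb R^n$ and $y_p\in\mathbb R^q$, is

$$\alpha\ge y_pA_p,\qquad y_p\mathbf 1\ge1,\qquad y_p\ge0\qquad\text{for all }p.\tag{C}$$

This is system (2.8) of Balas and Qualizza [1] under the substitution $y_{pk}=|p_k-f_k|\,u_{pk}$. Their main theorem, on which their facet generation and their geometric interpretation rest, is the following.

**Theorem 1** ([1, Theorem 2.1]).

$$\operatorname{conv}D=\{s\ge0 : \alpha s\ge1\text{ for every solution }(\alpha,y)\text{ of (C)}\}.$$

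The left side is the convex hull itself, not its closure. The data may be irrational, $R$ may have any rank, and any of the $2^q$ terms of the union may be empty.

### Previous proofs

The proof in [1] invokes Balas's extended formulation for the closed convex hull of a union of polyhedra [2, 3]. It then projects that formulation using multipliers, which is an application of Farkas' lemma. Closedness and empty terms are not discussed.

The simplest earlier proof known to me is the standard description of the valid inequalities of a disjunction [2, 3], specialized to $D$. Written in full, it has three stages.

1. Show that $\operatorname{conv}D$ is closed, using the Minkowski–Weyl theorem and the recession directions of the hull.
2. Separate a given point from $\operatorname{conv}D$ by a hyperplane, and normalize its right side to $1$.
3. Apply Farkas' lemma to each term to obtain multipliers, treating empty terms separately.

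Related results on lattice-free cuts and cut-generating functions [4, 5] concern which valid inequalities arise as disjunctive cuts or intersection cuts. They correspond to the third stage.

### What is new

Section 2 replaces all three stages by one minimization, which produces the cut and all its multipliers together. It uses only two facts from calculus. A continuous function on a nonempty compact set attains its minimum, and at a minimum the derivative in a feasible direction is nonnegative.

Section 3 obtains the cross-polytope form of the theorem and its 0–1 analogue. Section 4 treats the other principal result of [1], the criterion for facets of the integer hull. The 0–1 theorem and the facet criterion both fail as literally stated in the arXiv version of [1]. We give counterexamples and prove corrected statements.

The variables over which we minimize are those of Balas's extended formulation [3]. Using a least-squares residual as a certificate is a classical idea, found for example in Dax's proof of Farkas' lemma [6]. Cadoux [7] studies disjunctive cuts that are deepest in Euclidean distance. The simplification here comes from the domain of minimization. Projecting onto a cone, or onto $\operatorname{conv}D$, requires an argument that a nearest point exists. Our domain is a product of simplices, so existence is immediate.

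## 2. Proof of Theorem 1

Let $(\alpha,y)$ solve (C). If $s\ge0$ and $A_ps\ge\mathbf 1$, then $\alpha s\ge y_pA_ps\ge y_p\mathbf 1\ge1$. This proves the inclusion $\subseteq$.

Conversely, fix $s\ge0$ with $s\notin\operatorname{conv}D$. A *division* consists of weights $z_p\ge0$ with sum $1$ and vectors $s^p\ge0$ with sum $s$. Its *deficits* are

$$d_p=z_p\mathbf 1-A_ps^p .$$

The divisions form a nonempty compact convex set. Choose one that minimizes

$$F=\sum_p\|d_p^+\|^2,$$

where $^+$ denotes the coordinatewise positive part. Define

$$y_p=(d_p^+)^{\mathsf T},\qquad \alpha_j=\max_p\,(y_pA_p)_j,\qquad \beta=\min_p\,y_p\mathbf 1 .$$

Then $\alpha\ge0$, because column $j$ of $A_p$ is nonnegative if we take $p_k=1$ exactly when $r^j_k>0$.

**The minimum is positive.** First observe that

$$v\in D,\ \ w\ge0\quad\Longrightarrow\quad v+w\in\operatorname{conv}D.\tag{1}$$

Indeed, as $t\to\infty$, each coordinate of $x(v+tw)$ is constant or tends to $\pm\infty$. So $v+tw\in D$ for some $t\ge1$, and $v+w$ lies between $v$ and $v+tw$.

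Suppose $F=0$. Then $s^p/z_p\in D$ whenever $z_p>0$. With $w=\sum_{z_p=0}s^p$, (1) gives

$$s=\sum_{z_p>0}z_p\,(s^p/z_p+w)\in\operatorname{conv}D,$$

a contradiction.

**The residuals give a cut.** Form a second division as follows. Give all the weight to one $p$ attaining $\beta$. For each $j$, give all of $s_j$ to one $p$ attaining $\alpha_j$. The deficits $d'_p$ of this division satisfy

$$\sum_p y_pd'_p=\beta-\alpha s .$$

Move along the segment from the minimizing division toward this one. Since $(t^+)^2$ has derivative $2t^+$, the initial derivative of $F$ is $2\sum_p y_p(d'_p-d_p)$. It is nonnegative, so

$$\beta-\alpha s\ \ge\ \sum_p y_pd_p\ =\ F\ >\ 0.\tag{2}$$

Thus $\beta>\alpha s\ge0$. The pair $(\alpha/\beta,\,y/\beta)$ solves (C), and $(\alpha/\beta)s<1$. ∎

## 3. Cross-polytopes and the 0–1 hull

Given $y_p\ge0$ with $y_p\mathbf 1=1$ for all $p$, the *parametric cross-polytope* of [1, Section 3] is the possibly unbounded polyhedron

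$$K(y)=\Big\{x\in\mathbb R^q : \sum_k y_{pk}\,\frac{x_k-f_k}{p_k-f_k}\le1\ \text{ for all }p\Big\}.$$

Its *intersection cut* is $\sum_j s_j/t_j\ge1$, where $t_j=\sup\{t\ge0: f+tr^j\in K(y)\}$ and $1/\infty=0$.

**Corollary 2** (cf. [1, Theorem 3.1 and Corollary 3.2]). *The intersection cut from $K(y)$ has coefficients $\alpha_j(y)=\max_p(y_pA_p)_j$. These cuts, together with $s\ge0$, describe $\operatorname{conv}D$.*

*Proof.* As in Section 2, $\alpha(y)\ge0$ whenever $y\ge0$. For $t\ge0$, the point $f+tr^j$ lies in $K(y)$ exactly when $t\,\alpha_j(y)\le1$. So $1/t_j=\alpha_j(y)$. The cut is valid because $(\alpha(y),y)$ solves (C).

Now let $(\alpha,y)$ be any solution of (C), and put $y'_p=y_p/(y_p\mathbf 1)$. Since $\alpha\ge\alpha(y)\ge0$, we have $y'_pA_p\le\alpha/(y_p\mathbf 1)\le\alpha$. Hence, for $s\ge0$, the intersection cut from $K(y')$ implies $\alpha s\ge1$. Apply Theorem 1. ∎

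For binary basic variables, $D$ is replaced by

$$B=\{s\ge0 : x(s)\in\{0,1\}^q\}=\bigcup_p\{s\ge0 : A_ps=\mathbf 1\}.$$

**Theorem 3** (cf. [1, Theorem 2.5]). *The set $\operatorname{conv}B$ consists of the points $s\ge0$ that satisfy $\alpha s\ge\beta$ whenever*

$$\alpha\ge y_pA_p,\qquad y_p\mathbf 1\ge\beta\qquad\text{for all }p.$$

*Here $\beta$ and the $y_p$ are unrestricted in sign.*

*Proof.* If $s\ge0$ and $A_ps=\mathbf 1$, then $\alpha s\ge y_pA_ps=y_p\mathbf 1\ge\beta$.

For $s\ge0$ outside $\operatorname{conv}B$, repeat Section 2 without taking positive parts. That is, minimize $F=\sum_p\|d_p\|^2$ and put $y_p=d_p^{\mathsf T}$. If $F=0$, then $w=\sum_{z_p=0}s^p$ satisfies $Rw=0$. Each point $s^p/z_p+w$ with $z_p>0$ then lies in $B$, so $s\in\operatorname{conv}B$, a contradiction. Thus $F>0$, and the computation (2) gives $\alpha s<\beta$. ∎

**Remark.** Theorem 2.5 of [1] imposes the equations $y_p\mathbf 1=\beta$, which lose necessary cuts. For $x=\frac12+s_1-s_2$, they force $\alpha\ge(2|\beta|,2|\beta|)$. The point $s=(1,0)$ then satisfies every resulting cut, although $x(s)=\frac32$ and so $s\notin\operatorname{conv}B$.

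## 4. Facets of the integer hull

Let $I=\{s\ge0 : x(s)\in\mathbb Z^q\}$, so that $B\subseteq I\subseteq D$. A solution of (C) is *basic* if its active constraints, read as equations, determine it uniquely. A solution of (C) for a subset $J$ of the columns is *lifted* by setting $\alpha_j=\max_p(y_pA_p)_j$ for $j\notin J$.

Theorem 4.1 of [1] considers a basic solution on the columns $J$ with the following property. For each $p$ there is a set $J_p\subseteq J$, indexing $q$ linearly independent columns of $R$ with $\alpha_j>0$, such that

$$p-f=\sum_{j\in J_p}\frac{\lambda_{pj}}{\alpha_j}\,r^j,\qquad\sum_{j\in J_p}\lambda_{pj}=1,\qquad\lambda_{pj}\ge0.\tag{3}$$

It asserts that the cut defines a facet of the integer hull in $\mathbb R^J$, and that its lifting defines a facet of $\operatorname{conv}I$.

We show that this is true when all $\lambda_{pj}$ are positive. When zeros are allowed, the cut defines a facet of the integer hull exactly when it defines a facet of the disjunctive hull, and this can fail. The restatement of the criterion in [1, Section 5] does assume a facet of the disjunctive hull.

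Call a point $s$ *tight* if $\alpha s=1$. Condition (3) supplies a tight point $b^p\ge0$ with $x(b^p)=p$: take $b^p_j=\lambda_{pj}/\alpha_j$ on $J_p$, and zero elsewhere.

**Theorem 4.** *Let $\alpha s\ge1$ be valid for $D$. Suppose that for each $p$ there is a tight point $b^p\ge0$ with $x(b^p)=p$.*

*(a) The convex hulls of $B$, $I$ and $D$ are full-dimensional, and the three faces defined by $\alpha s\ge1$ have the same affine hull. In particular, if one of these faces is a facet, all three are.*

*(b) Suppose also that $(\alpha,y)$ is a basic solution of (C), and that for each $p$ the columns $r^j$ with $b^p_j>0$ form a basis of $\mathbb R^q$. Then all three faces are facets.*

Part (a) uses a reflection through a vertex of the cube, which appears in [8, Section 3.1] for another purpose. Part (b) is a perturbation argument of the kind used for lattice-free cuts in [9].

*Proof of (a).* Let $s\in D$, and choose $p$ with $A_ps\ge\mathbf 1$. For small $\varepsilon>0$, the point $p-\varepsilon(x(s)-p)$ lies in $[0,1]^q$. It therefore equals $x(c)$ for some convex combination $c$ of the points $b^{p'}$, $p'\in\{0,1\}^q$. Put

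$$b=\frac{c+\varepsilon s}{1+\varepsilon}.$$

Then $b\ge0$ and $x(b)=p$, so $b\in B$. Moreover, $b$ is tight if $s$ is.

Solving for $s$ shows that every point of $D$ is an affine combination of points of $B$. It also shows that every tight point of $D$ is an affine combination of tight points of $B$. Since $D$ is nonempty, (1) makes $\operatorname{conv}D$ full-dimensional. Both claims follow, because each face is the convex hull of the corresponding tight points. ∎

*Proof of (b).* By (a), it suffices to show that the tight points of $D$ span $\mathbb R^n$ linearly. Let $\delta$ be a row vector that vanishes on all of them. We show that $\delta=0$.

We have $1=\alpha b^p\ge y_pA_pb^p=y_p\mathbf 1\ge1$. So $\alpha$ and $y_pA_p$ agree on the support of $b^p$. Let $H_p$ be the unique $n\times q$ right inverse of $A_p$ whose rows outside that support are zero. Then

$$H_p\mathbf 1=b^p,\qquad \alpha H_p=y_p .$$

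Put $\eta_p=\delta H_p$. We check that adding $(\delta,\eta)$ to $(\alpha,y)$ preserves every active equation of (C). Below, $e_j$ and $e_k$ are unit vectors and $\varepsilon>0$ is small.

- For the constraint $y_p\mathbf 1\ge1$, we have $\eta_p\mathbf 1=\delta b^p=0$.
- If $y_{pk}=0$, put $h=H_pe_k$. Then $\alpha h=0$ and $A_ph=e_k\ge0$. So $b^p+\varepsilon h$ is a tight point of $D$, and $\eta_{pk}=\delta h=0$.
- If $\alpha_j=(y_pA_p)_j$, put $h=e_j-H_pA_pe_j$. Then $\alpha h=0$ and $A_ph=0$. So $b^p+\varepsilon h$ is a tight point of $D$, and $\delta_j-(\eta_pA_p)_j=\delta h=0$.

In the last two cases, $b^p+\varepsilon h\ge0$ because $h$ is nonnegative outside the support of $b^p$. Since $(\alpha,y)$ is basic, $(\delta,\eta)=0$. ∎

Lifting a basic solution gives a basic solution. The old active equations determine the old variables, and each new $\alpha_j$ is determined by an equation attaining its maximum. So when all $\lambda_{pj}>0$, part (b) applies both in $\mathbb R^J$ and in $\mathbb R^n$, and it gives both conclusions of [1, Theorem 4.1].

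**Counterexample with zero weights.** Take $q=2$ and $f=(\frac12,\frac12)$. Let $r^1,\dots,r^4$ be the four vectors $p-f$, and let $r^5=(\frac12,0)$.

Choose $y_p=(1,0)$ for all $p$ and $\alpha=\alpha(y)=(1,1,1,1,1)$. This solution is basic, both on $J=\{1,2,3,4\}$ and on all five columns. Indeed, the active equations $y_{p2}=0$ and $y_p\mathbf 1=1$ determine $y$, and the maxima determine $\alpha$. Condition (3) holds with weight $1$ on the column $p-f$ and weight $0$ on the column of an adjacent vertex.

However, choosing $y_p=(0,1)$ for all $p$ shows that $s_1+s_2+s_3+s_4\ge1$ is also valid for $D$. So the face of $\operatorname{conv}I$ defined by $\alpha s\ge1$ lies in $\{s_5=0\}$ and has dimension at most $3$. By Theorem 4(a), $\operatorname{conv}I$ has dimension $5$, so this face is not a facet. This is an instance of the known fact that basic solutions of cut-generating programs can give weak cuts [10].

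## References

1. E. Balas and A. Qualizza, *Intersection cuts from multiple rows: a disjunctive programming approach*, arXiv:1206.1630 (2012). All numbering refers to this version.
2. E. Balas, *Disjunctive programming*, Annals of Discrete Mathematics 5 (1979), 3–51.
3. E. Balas, *Disjunctive programming: properties of the convex hull of feasible points*, Discrete Applied Mathematics 89 (1998), 3–44.
4. S. Dash, S. S. Dey and O. Günlük, *Two dimensional lattice-free cuts and asymmetric disjunctions for mixed-integer polyhedra*, Mathematical Programming 135 (2012), 221–254.
5. G. Cornuéjols, L. Wolsey and S. Yıldız, *Sufficiency of cut-generating functions*, Mathematical Programming 152 (2015), 643–651.
6. A. Dax, *An elementary proof of Farkas' lemma*, SIAM Review 39 (1997), 503–507.
7. F. Cadoux, *Computing deep facet-defining disjunctive cuts for mixed-integer programming*, Mathematical Programming 122 (2010), 197–223.
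8. G. Averkov, A. Basu and J. Paat, *Approximation of corner polyhedra with families of intersection cuts*, arXiv:1705.02015 (2017).
9. A. Basu, R. Hildebrand and M. Köppe, *Algorithmic and complexity results for cutting planes derived from maximal lattice-free convex sets*, arXiv:1107.5068 (2011).
10. M. Fischetti, A. Lodi and A. Tramontani, *On the separation of disjunctive cuts*, Mathematical Programming 128 (2011), 205–230.
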